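\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The rational canonical form of block bidiagonal matrices\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'esz\'aros proved that the corank of a random truncated block bidiagonal matrix over $\Fq$ with $k$ blocks and band width $m$ has a phase transition at $k\approx q^m$. We show that the same threshold governs the whole spectrum. As $m\to\infty$, the total variation distance between the rational canonical form of this matrix and that of a uniform random matrix tends to $0$ if and only if $kq^{-m}\to0$. In this phase all eigenvectors over $\overline{\mathbb{F}}_q$ are delocalized.

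For matrices of this type whose transfer matrices are invertible over $\Fq(x)$, we describe the spectrum for every $k$. Eigenvalues of degree $d$ over $\Fq$ localize at $k\approx q^{md}$, with a Poisson law at criticality. The bulk of the spectrum never localizes: however large $k$ is, all but a vanishing fraction of it is asymptotically the spectrum of a uniform matrix. The proofs rest on a spectral gap for Hecke modifications of vector bundles on the projective line.
\end{abstract}

\section{Introduction}

Let $R$ be a uniform random $N\times N$ matrix over $\Fq$. Its similarity class $[R]$ carries the same information as its rational canonical form, or the $\Fq[x]$-module $\cok(x-R)$. For every $\Fq[x]$-module $G$ of dimension $N$,
\[\PP(\cok(x-R)\cong G)=\frac1{|\Aut G|}\prod_{i=1}^N(1-q^{-i}).\]
Thus the whole spectrum of $R$ follows a Cohen--Lenstra law. The corank only records the number of Jordan blocks at $0$. Most eigenvalues of $R$ have degree comparable to $N$ over $\Fq$.

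M\'esz\'aros found the band width at which the Cohen--Lenstra behavior of the corank breaks down, for band matrices~\cite{M1} and for truncated block bidiagonal matrices~\cite{M2}. He proposed these transitions as analogues of the metal/insulator transition of Gaussian band matrices. The Gaussian transition concerns all bulk eigenvalues and eigenvectors. Here we study that question over $\Fq$, for a family of band matrices that contains the truncated model of~\cite{M2}.

\subsection{The statement of the results}

Let $b\ge2m$. Let $\iota_1,\iota_0,\iota_2$ consist of the first $m$, the middle $b-2m$ and the last $m$ columns of the $b\times b$ identity matrix. A \emph{block} is a triple $(U,A,D)$ of matrices over $\Fq$ of sizes $m\times b$, $b\times b$ and $m\times b$. Given $k$ blocks, let
\[M=M_k=\begin{pmatrix}
A_1&\iota_2U_2&&\\
\iota_1D_1&A_2&\ddots&\\
&\ddots&\ddots&\iota_2U_k\\
&&\iota_1D_{k-1}&A_k
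\end{pmatrix}.\]
So each diagonal block is extended by $m$ rows upwards and downwards, and $m$ is the band width in the sense of~\cite{M2}. In the \emph{uniform ensemble} the blocks are independent and uniform. For $b=2m$ this is exactly the matrix $\widehat C^{(2m)}_{2(k-1)}$ of~\cite{M2}.

Throughout, $q$ is a fixed prime power and $m$ is large enough in terms of $q$. Implied constants, and the constants denoted by $K$, depend only on $q$ unless indicated otherwise. In limits, $k$ and $b$ may depend on $m$. We write $\cp(M)=\det(x-M)$ and
\[\eps=q^{-m/8}.\]

\begin{theorem}\label{thm1}
Let $M$ be drawn from the uniform ensemble with $b=2m$ or $b\ge3m$, and let $R$ be a uniform random $kb\times kb$ matrix. Then
\[d_{\mathrm{TV}}([M],[R])=O(kq^{-m}+\eps).\]
As $m\to\infty$, this distance tends to $0$ if and only if $kq^{-m}\to0$.
\end{theorem}

To go past this threshold, call a block \emph{regular} if $U(x-A)^{-1}\iota_2$ and $D(x-A)^{-1}\iota_1$ are invertible over $\Fq(x)$. This says that the equation $Mv=xv$ has an invertible transfer matrix across the block, which for Gaussian entries would hold almost surely. In the \emph{regular ensemble} the blocks are independent and uniform among the regular ones. By Lemma~\ref{kronecker}, the total variation distance of the two ensembles is at most
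\begin{equation}\label{irregular}2kb\,q^{m-b}.\end{equation}

The error term in the next theorem does not depend on $k$.

\begin{theorem}\label{thm2}
Let $M$ be drawn from the regular ensemble, with any $b\ge2m$ and $k\ge1$. We can couple $M$ with a random monic polynomial $g$ and a random matrix $R$ such that:
\begin{enumerate}[(a)]
\item Conditioned on $g$, the matrix $R$ is a uniform square matrix of size $kb-\deg g$.
\item With probability $1-O(\eps)$, the matrix $R$ is similar to the map induced by $M$ on a quotient of two invariant subspaces, and $\cp(M)=g\cdot\cp(R)$.
\item We have $\EE\deg g=O(kq^{-m})$. For every $d\ge1$, the probability that $g$ has an irreducible factor of degree at least $d$ is $O(kdq^{-md})$.
\end{enumerate}
\end{theorem}

On the event in (b), the rational canonical forms of $M$ and $R$ agree at every irreducible polynomial not dividing $g$. The polynomial $g$ has a separate phase transition in each degree.

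\begin{theorem}\label{thm3}
In the setting of Theorem~\ref{thm2}, fix $d\ge1$, let $m\to\infty$, and put $t_m=kq^{-md}/(q^d-1)$. For a monic irreducible $P$ of degree $d$, let $\nu_P$ be its multiplicity in $g$.
\begin{enumerate}[(a)]
\item If $t_m\to0$, then $\nu_P\to0$ in probability.
\item If $t_m\to t\in(0,\infty)$, then the $\nu_P$ converge jointly to independent Poisson variables of mean $2t$.
\item If $t_m\to\infty$, then $\nu_P/(2t_m)\to1$ in probability.
\end{enumerate}
\end{theorem}

For example, suppose that $kq^{-m}/(q-1)\to t\in(0,\infty)$. Then $\cp(M)$ is within $o(1)$ in total variation of
\[\cp(R)\prod_{\lambda\in\Fq}(x-\lambda)^{N_\lambda},\]
where the $N_\lambda$ are independent Poisson$(2t)$ variables and $R$ is uniform of size $kb-\sum N_\lambda$.

For a uniform matrix, list the degrees of the irreducible factors of the characteristic polynomial in decreasing order and divide them by the size. The resulting sequence converges to the Poisson--Dirichlet law with parameter $1$ by~\cite{HS,ABT}. (The paper~\cite{HS} treats invertible matrices, which suffices because the size of the nilpotent part is tight.) Since $\EE\deg g=o(kb)$, Theorem~\ref{thm2} gives the following.

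\begin{corollary}
In the regular ensemble with $m\to\infty$ and arbitrary $k$, the normalized degrees of the irreducible factors of $\cp(M)$ converge to the Poisson--Dirichlet law with parameter $1$.
\end{corollary}

All these limit theorems hold in the uniform ensemble whenever~\eqref{irregular} tends to $0$. For $b\ge(d+2)m$ this range includes the first $d$ phase transitions. For $b=2m$ we obtain the critical and supercritical laws only in the regular ensemble. Ordinary band matrices are not covered by our proofs.

\subsection{Universality of canonical forms}

The spectrum of a uniform matrix over $\Fq$ is well understood; see the survey of Fulman~\cite{F}. For matrices with independent non-uniform entries, Luh, Meehan and Nguyen~\cite{LMN} and Eberhard~\cite{E} proved universality results for low degree factors of the characteristic polynomial. Cheong and Yu~\cite{CY} and Shen~\cite{S} treat finitely many primary components of the canonical form.

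For matrices with prescribed zeros, the closest results are those of M\'esz\'aros. His Theorems~1.5 and~1.7 in~\cite{M2} determine the corank and the shape of the kernel of $M$ for $b=2m$. Other patterns are studied in~\cite{KLY,JKLY,R}. These papers concern the cokernel of the matrix itself, which over $\Fq$ only sees the eigenvalue $0$. We are not aware of a published result on the law of the macroscopic irreducible factors in a band model.

\subsection{A localization/delocalization phase transition for the eigenvectors}

Write $v\in\overline{\mathbb{F}}_q^{\,kb}$ as $(v_1,\dots,v_k)$ with parts of length $b$. Following~\cite{M2}, we call $v$ \emph{delocalized} if all the $v_j$ are nonzero. The next theorem exhibits a mobility edge at degree $\log_q(k)/m$.

\begin{theorem}\label{thm4}
\begin{enumerate}[(a)]
\item In the regular ensemble, with probability $1-O(kdq^{-md})$, every eigenvector whose eigenvalue has degree at least $d$ over $\Fq$ is delocalized.
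\item In the regular ensemble, fix $\lambda$ of degree $d$. If $m\to\infty$, $j\le k$ and $jq^{-md}\to\infty$, then with probability tending to $1$ there is an eigenvector $v$ with eigenvalue $\lambda$ such that $v_i=0$ for all $i>j$.
\item In the setting of Theorem~\ref{thm1}, all eigenvectors are delocalized with probability $1-O(kq^{-m}+\eps)$.
\end{enumerate}
\end{theorem}

\subsection{The main ideas of the proofs -- Random Hecke modifications}

As in~\cite{M2}, we add the blocks one at a time and obtain a Markov chain. Our chain records an $m\times m$ corner $W_j(x)$ of the resolvent of $M_j$, as a matrix of rational functions. By realization theory, $W_j$ determines a large subquotient of $M_j$ up to similarity. So it suffices to show that $W_k$ is almost uniform given its degree.

Following Martin and Hermann~\cite{MH}, we view the graph of $W_j$ as a subbundle of the trivial bundle of rank $2m$ on the projective line. We show that adding a regular block performs uniform Hecke modifications of the ambient bundle, conditioned on an event of probability bounded away from $0$. In $L^2$, the modifications contract by a factor $O(\eps)$, while the conditioning costs only a constant factor. Hence errors do not accumulate.

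The contraction comes from a Fourier expansion on a space of extensions. Obtaining a spectral gap from the characters of a unipotent subgroup is a classical idea going back to Kazhdan. See~\cite{COU} for the equidistribution of Hecke points, and~\cite{ST} for an equidistribution theorem for bundles on the projective line.

For $b=2m$, the uniform ensemble can contain many irregular blocks even when $kq^{-m}$ is small. They destroy the $L^2$ bound, and we show separately that the chain recovers from them.

\subsection{The structure of the paper}

Section~\ref{secbundles} contains the facts we need about random bundles, and Section~\ref{secgap} proves the spectral gap. Section~\ref{secmarkov} describes the Markov chain. The regular ensemble is treated in Section~\ref{secregular}, and the uniform ensemble in Section~\ref{secuniform}.

\section{Random vector bundles on the projective line}\label{secbundles}

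A \emph{bundle} is a vector bundle on the projective line over $\Fq$. Every bundle $V$ is a direct sum $\bigoplus\OO(e_i)$. We call the $e_i$ its \emph{exponents} and write $\max V$ for the largest one. We put $\chi(V)=h^0(V)-h^1(V)=\deg V+\rank V$ and $\chi(V,V')=\chi(V^\vee\otimes V')$. We regard $V$ as a subsheaf of $V(1)$ by allowing a pole at $\infty$.

If $V_1\subset V_2$ have the same generic fibre, then $V_1$ is a \emph{lower modification} of $V_2$, and $V_2$ is an \emph{upper modification} of $V_1$, of \emph{length} $\deg V_2-\deg V_1$. The inclusion has \emph{order} $g$ if it is an isomorphism at $\infty$ and its monic determinant over $\Fq[x]$ is $g$.

A \emph{pair} $(V,L)$ consists of a bundle and a subspace $L$ of its generic fibre. We always write $S=V\cap L$ and $Q=V/S$. The \emph{type} of the pair records the ranks $(r,r')$ and the degrees of $S$ and $Q$. Duality exchanges the roles of $S$ and $Q$, and of lower and upper modifications.

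Prescribe lower modifications $S_1\subset S$ and $Q_1\subset Q$ of lengths $a$ and $a'$. The modifications of $V$ inducing them form a torsor under $\Hom(Q_1,S/S_1)$. Together with the dual statement, this shows that the number of modifications of $V$ inducing prescribed ones is
\begin{equation}\label{lifts}q^{r'a}\text{ in the lower case},\qquad q^{ra'}\text{ in the upper case}.\end{equation}
By induction on $r$, the number $n_r(\ell)$ of lower (or upper) modifications of length $\ell$ of a bundle of rank $r$ satisfies $\sum_\ell n_r(\ell)z^\ell=\prod_{i=0}^{r-1}(1-q^iz)^{-1}(1-q^{i+1}z)^{-1}$. Let $p_\delta=\prod_{i>\delta}(1-q^{-i})$. Removing the simple pole at $z=q^{-r}$ gives
\begin{equation}\label{nr}1\le q^{-r\ell}n_r(\ell)\le p_0^{-2},\qquad q^{-r\ell}n_r(\ell)=p_0^{-2}+O(q^{-r}+q^{-\ell/2}).\end{equation}

Let $\zeta(s)=(1-q^{-s})^{-1}(1-q^{1-s})^{-1}$. Siegel's mass formula~\cite{HN} states that the sum of $1/|\Aut V|$ over the bundles of rank $r$ and any given degree equals
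\begin{equation}\label{mass}\mathfrak m_r=\frac{q^{1-r^2}}{q-1}\zeta(2)\cdots\zeta(r).\end{equation}
We write $\mu$ for the probability measure proportional to $1/|\Aut|$, both on bundles of a given rank and degree and on pairs of a given type. Pairs with given $S$ and $Q$ have total weight $q^{-\chi(Q,S)}/(|\Aut S||\Aut Q|)$. A $\mu$-random pair is obtained by choosing $S$ and $Q$ independently according to $\mu$, and then a uniform class $\xi\in\Ext^1(Q,S)$. Densities, means $\langle f\rangle$ and $L^2$ norms $\|f\|$ refer to $\mu$. In an identity between functions, $O(\cdot)$ bounds the $L^2$ norm.

\begin{lemma}\label{siegel}
\begin{enumerate}[(a)]
\item A $\mu$-random bundle $V$ of rank $m$ satisfies $\EE\,q^{h^0(V)}=1+q^{\chi(V)}$.
\item Consider $\mu$-random pairs of ranks $(1,m-1)$ with $\deg V$ fixed. As $\deg Q\to\infty$, the total variation distance between the law of $(V,Q)$ and $\mu\otimes\mu$ tends to $0$.
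\end{enumerate}
\end{lemma}
\begin{proof}
(a) The expected number of line subbundles $S$ of degree $e$ is
\[q^{-\chi(Q,S)}\frac{\mathfrak m_1\mathfrak m_{m-1}}{\mathfrak m_m}=\frac{q^{\chi(V)-me}}{(q-1)\zeta(m)}.\]
Multiply by $q^{e+1}-1$ and sum over $e\ge0$.

(b) Consider a bundle of rank $\rho\ge2$ with positive exponents. A uniform section of it vanishes nowhere with probability exactly $1/\zeta(\rho)$. This follows by M\"obius inversion, since the generating function $(1-z)(1-qz)$ of the M\"obius function on effective divisors has degree $2$.

Let $Q$ have exponents $s_1\le\dots\le s_{m-1}$, with $s_1>\max V$. To choose a surjection $V\to Q$, we successively choose sections of $V^\vee(s_i)$ that vanish nowhere in the quotient by the earlier ones. The image of a uniform section in this quotient is uniform, because $H^1(\OO(s_i-s_j))=0$ for $j<i$. So there are $q^{\chi(V,Q)}/(\zeta(2)\cdots\zeta(m))$ surjections. The probability of $(V,Q)$ is this number divided by $|\Aut V||\Aut Q|q^{-\chi(Q,S)}\mathfrak m_1\mathfrak m_{m-1}$. As $\chi(V,Q)+\chi(Q,S)=m^2-1$, it equals $\mu(V)\mu(Q)$. This applies to $(V,Q_0(s))$ for any fixed $V,Q_0$ and all large $s$. Scheff\'e's lemma finishes the proof.
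\end{proof}

\begin{lemma}\label{hankel}
Consider $\mu$-random pairs of ranks $(m,m)$ with $\chi(Q)=n\ge3m/4$ and $\chi(V)=-\delta\le0$. Then
\[\big\|\,\PP(H^0(V)=0\mid S,Q)-p_\delta\,\big\|=O(\eps).\]
\end{lemma}
\begin{proof}
Let $r=\lfloor m/2\rfloor$. The number of exponents of $S$ above $-2$ is at most $h^0(S(1))$, and $\chi(S(1))\le m/4$. So by Lemma~\ref{siegel}(a), with probability $1-O(q^{-m/4})$ we have $H^0(S)=0$ and at least $r$ exponents of $S$ are at most $-2$. The same holds for $Q^\vee(-2)$. It suffices to show that for such $S$ and $Q$ the conditional probability is $p_\delta+O(q^{-r/2})$.

The space $H^0(V)$ is the kernel of the map $h:H^0(Q)\to H^1(S)$ given by $\xi$, an $(n+\delta)\times n$ matrix. A nonzero section $s$ is an injection $\OO\to Q$, so $\Ext^1(Q,S)\to\Ext^1(\OO,S)$ is onto and $hs$ is uniform. Dually, $h^Ts$ is uniform for each $s\ne0$. Thus $h$ is injective with probability at least $1-q^{-\delta}$, which settles the case $\delta\ge r/2$.

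Assume that $\delta<r/2$. In monomial bases, $h$ is an array of independent uniform Hankel matrices, with at least $r$ block rows and $r$ block columns. The bottom right entry of a Hankel matrix is independent of its other entries. So after permuting rows and columns,
\[h=\begin{pmatrix}h_0&h_1\\h_2&Z\end{pmatrix},\]
where $Z$ is a uniform $r\times r$ matrix independent of the rest. By first moment bounds, with probability $1-O(q^{-r/2})$ the matrix $\binom{h_0}{h_2}$ is injective, $(h_0\ h_1)$ is surjective, and $a=\dim\ker h_0\le r/2$.

On this event, the kernel of $(h_0\ h_1)$ has dimension $r-\delta$. The map $(h_2\ Z)$ is fixed and injective on its subspace $\ker h_0$, and uniform on a complement. So $h$ is injective with conditional probability $\prod_{i=\delta+1}^{r-a}(1-q^{-i})=p_\delta+O(q^{-r/2})$.
\end{proof}

\section{A spectral gap for Hecke modifications}\label{secgap}

A \emph{move} is an isomorphism invariant rule that assigns to each pair of one type a set of modifications of another type, called its successors. The subspace $L$ is kept. We require that the numbers of successors and of predecessors do not depend on the pair.

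Count inclusions of pairs in two ways, with weight $1/|\Aut|$. This shows that passing to a uniform successor turns a density $f$ into the average of $f$ over the predecessors. We denote this operator by the same letter as the move. It preserves constants and means, and it has norm $1$ on $L^1$ and $L^2$. By~\eqref{lifts}, the following are moves:
\begin{itemize}
\item $J$: upper modifications that keep $S$ and replace $Q$ by $Q(1)$;
\item $H^+_{\ell,g}$: upper modifications of length $\ell$ for which $S\subset S_1$ has order $g$;
\item $H^-_{\ell,g}$: lower modifications of length $\ell$ for which $Q_1\subset Q$ has order $g$.
\end{itemize}
For ranks $(m,m)$, let $\pi_\ell(g)$ be the proportion of the modifications of length $\ell$ that belong to $H^\pm_{\ell,g}$. By~\eqref{lifts} and~\eqref{nr}, if $\ell\ge m$ and $P$ is irreducible of degree $d\le m/4$, then
\begin{equation}\label{pi}
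\sum_{\deg g=\tau}\pi_\ell(g)\le Kq^{-m\tau},\qquad
\frac{\pi_\ell(P)}{\pi_\ell(1)}=\frac{q^{md}-1}{q^d-1}\cdot\frac{n_m(\ell-d)}{q^{md}n_m(\ell)}=(1+O(\eps))\frac{q^{-md}}{q^d-1}.
\end{equation}

\begin{lemma}\label{fourier}
Consider pairs of ranks $(r,r')$ with $r'\ge3$. If $\EE(f\mid S,Q)=0$, then $\|H^+_{\ell,1}f\|\le Kq^{-\ell/2}\|f\|$.
\end{lemma}
\begin{proof}
The move keeps $S$, so we fix $S$ and a basis of its generic fibre. We have
\[H^+_{\ell,1}f(Q_1,\xi)=\frac1{n_{r'}(\ell)}\sum_{Q\subset Q_1}f(Q,\xi|_Q).\]
By Serre duality, the characters of $\Ext^1(Q,S)$ are indexed by the maps $\theta:S\to Q(-2)$, functorially in $Q$. So the Fourier coefficients satisfy
\begin{equation}\label{hat}\widehat{H^+_{\ell,1}f}(Q_1,\theta)=\frac1{n_{r'}(\ell)}\sum_{Q\subset Q_1:\ \theta(S)\subset Q(-2)}\hat f(Q,\theta).\end{equation}
By assumption, only $\theta\ne0$ contribute. By Parseval's identity, the squared norm of $f$ given $S$ is the sum of $|\hat f(Q,\theta)|^2/(\mathfrak m_{r'}|\Aut(Q,\theta)|)$ over the isomorphism classes of $(Q,\theta)$.

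Let $\Lambda$ be the line spanned by the image of the first basis vector that $\theta$ does not kill. Split the sum in~\eqref{hat} according to the length $a$ of $Q\cap\Lambda\subset Q_1\cap\Lambda$. By~\eqref{lifts} and~\eqref{nr}, for a given $a$, each $(Q_1,\theta)$ comes from at most $Kq^{r'\ell-(\ell-a)}$ bundles $Q$, and each $(Q,\theta)$ leads to at most $Kq^{r'\ell-(r'-1)a}$ bundles $Q_1$. By the Cauchy--Schwarz inequality and double counting, the corresponding part of the operator has norm at most $Kq^{-(\ell-a)/2-(r'-1)a/2}$. Now sum over $a\ge0$.
\end{proof}

\begin{lemma}\label{bungap}
Let $H_\ell$ be the operator on functions of bundles of rank $m$ that averages over lower modifications of length $\ell$. If $\langle\varphi\rangle=0$, then $\|H_\ell\varphi\|\le K(q^{-\ell/2}+q^{-m})\|\varphi\|$.
\end{lemma}
\begin{proof}
Let $V$ be $\mu$-random and let $V_1$ be a uniform upper modification of length $\ell$. It suffices to bound $\EE\,\varphi(V)\varphi'(V_1)$ for bounded $\varphi$ and $\varphi'$. By Lemma~\ref{siegel}(b), we may instead take $V$ from a $\mu$-random pair of ranks $(1,m-1)$ and let $\deg Q\to\infty$.

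Condition on the length $a$ by which $S$ grows. Each value of $a$ defines a move. By~\eqref{lifts}, we have $\PP(a\ge1)=O(q^{-m})$. So by the Cauchy--Schwarz inequality and Lemma~\ref{siegel}(b), these values contribute $O(q^{-m})\|\varphi\|\|\varphi'\|$ in the limit.

For $a=0$ the move is $H^+_{\ell,1}$. The line bundle $S$ is determined by its degree, so Lemma~\ref{siegel}(b) gives $\EE(\varphi(V)\mid S,Q)\to0$ in $L^2$. By Lemma~\ref{fourier}, the contribution is $O(q^{-\ell/2})\|\varphi\|\|\varphi'\|$ in the limit.
\end{proof}

\begin{corollary}\label{gap}
Consider pairs of ranks $(m,m)$. Let $\ell\ge m$ and $\deg g\le m/4$. Then
\[H^+_{\ell,g}f=Z_g\,\EE(f\mid S)+O(\eps\|f\|),\]
where $Z_g$ maps functions of $S$ to functions of $S$, preserves constants and means, and has norm $1$. The same holds for $H^-_{\ell,g}$ with $Q$ in place of $S$.
\end{corollary}
\begin{proof}
For $g=1$, apply Lemma~\ref{fourier} to $f-\EE(f\mid S,Q)$, and for each $S$ apply Lemma~\ref{bungap} to $\EE(f\mid S,Q)-\EE(f\mid S)$. This only requires $\ell\ge m/4$.

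In general, $H^+_{\ell,g}$ first replaces $V$ by $V+S_1$, for a uniform $S_1\supset S$ of order $g$, and then applies $H^+_{\ell-\deg g,1}$. Let $Z_g$ describe the effect of the first move on the density of $S$. The last statement follows by duality.
\end{proof}

\section{The Markov chain of transfer functions}\label{secmarkov}

We use the following standard facts about linear systems~\cite{K,MH}. Let $W$ be an $m\times m$ matrix over $\Fq(x)$ that vanishes at $\infty$. We call it a \emph{transfer function}. A \emph{realization} of $W$ is a triple $(T,B,C)$ of matrices over $\Fq$ with $W=C(x-T)^{-1}B$. It is \emph{minimal} if no proper $T$-invariant subspace contains $\im B$ and no nonzero one lies in $\ker C$. Every realization has a minimal subquotient, and any two minimal realizations differ by a unique change of basis.

For a minimal realization of size $N$, we put $\deg W=N$ and $\den W=\cp(T)$. Let $L=\{(u,y):y=Wu\}$. The \emph{state} of $W$ is the isomorphism class of the pair $(\OO^{2m},L)$. For this pair:
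\begin{itemize}
\item The map $(z,u)\mapsto(u,Cz)$ identifies the kernel of the surjection $(x-T,-B):\OO^{N+m}\to\OO(1)^N$ with $S$. In particular $\deg S=-N$.
\item The projection of $S$ to the $u$-coordinates has monic determinant $\den W$ over $\Fq[x]$.
\end{itemize}
Transposing $W$ dualizes the pair.

The fibre of $S$ at $\infty$ is the $u$-plane $\{y=0\}$. Let $\Gamma\subset\GL_{2m}(\Fq)$ be its stabilizer. Every pair of ranks $(m,m)$ with trivial $V$ is a state, and the transfer functions with this state form a $\Gamma$-orbit of size $|\Gamma|/|\Aut(V,L)|$. Let $\Pi$ be the indicator that $V$ is trivial. Thus a $\Gamma$-invariant law on transfer functions of degree $N$ is uniform exactly when the density of the state is proportional to $\Pi$. Lemma~\ref{hankel}, applied to $V(-1)$, shows that $\langle\Pi\rangle=p_0+O(\eps)$ for $N\ge m$.

For uniform $T$ and $B$, the expected number of invariant subspaces of codimension $\sigma$ containing $\im B$ is $O(q^{-m\sigma})$. So a uniform triple is minimal with probability $1-O(q^{-m})$. Therefore:
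\begin{equation}\label{uniformW}
\text{if $W$ is uniform of degree $N$, then $[T]$ is within $O(q^{-m})$ of the class of a uniform matrix.}
\end{equation}

Let $B_j=\binom{0}{\iota_2}$, $C_j=(0\ \ D_j)$ and $W_j=C_j(x-M_j)^{-1}B_j$, with $W_0=0$. Taking Schur complements gives
\begin{equation}\label{schur}
\Delta_j=x-A_j-\iota_1W_{j-1}U_j,\qquad W_j=D_j\Delta_j^{-1}\iota_2,\qquad\cp(M_j)=\cp(M_{j-1})\det\Delta_j.
\end{equation}

\begin{lemma}\label{kronecker}
Let $I'$ be an $n\times n$ matrix of rank $n-m$, and let $G$ be uniform. Over $\Fq(x)$, the matrix $xI'-G$ is singular with probability at most $nq^{m-n}$, and it has corank at least $2$ with probability at most $(nq^{m-n})^2$.
\end{lemma}
\begin{proof}
By Kronecker's normal form~\cite[Chapter XII]{G}, the kernel has a basis of polynomial vectors whose coefficient vectors are jointly linearly independent. A basis vector $w=\sum_{l=0}^iw_lx^l$ has $i<n$ and $I'w_i=0$, so it lies in a space $\mathcal W_i$ of dimension $ni+m$. The condition that $w$ is in the kernel prescribes $Gw_0,\dots,Gw_i$. This has probability $q^{-n(i+1)}=q^{m-n}/|\mathcal W_i|$. Take a union bound over one or two basis vectors.
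\end{proof}

A block is regular if and only if two $b\times b$ matrices are nonsingular: the first $b-m$ rows of $x-A$ together with $U$, and the last $b-m$ rows together with $D$. So Lemma~\ref{kronecker} gives~\eqref{irregular}.

Call a block \emph{controllable} if no proper $A$-invariant subspace contains $\im\iota_1+\im\iota_2$. Equivalently, $\iota_0^T(x-A):\OO^b\to\OO(1)^{b-2m}$ is onto. The smallest invariant subspace containing these images has codimension $\sigma$ with probability $O(q^{-2m\sigma})$, by a union bound.

Fix $W$ with graph $L$. Let $V_1=\OO^m\oplus\OO(1)^m$ and $\ell=b-m$. A \emph{chain} is a sequence
\[V_1\supset V_2\subset V_3\subset V_4,\]
where the first two inclusions are modifications of length $\ell$ and the last one is a $J$-move. We write $S_i=V_i\cap L$ and $Q_i=V_i/S_i$. The chain is \emph{admissible} if
\begin{enumerate}[(i)]
\item $H^0(V_2(-1))=0$;
\item $Q_2\subset Q_1$ and $S_2\subset S_3$ are isomorphisms at $\infty$, and so have orders $g'$ and $g''$;
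\item $V_4(-1)$ is trivial.
\end{enumerate}

\begin{lemma}\label{step}
For a regular controllable block, let $\Delta=x-A-\iota_1WU$ and $\widetilde W=D\Delta^{-1}\iota_2$. The block determines an admissible chain such that $(V_4(-1),L)$ is the state of $\widetilde W$, and
\begin{equation}\label{loss}\den W\cdot\det\Delta=g'g''\den\widetilde W.\end{equation}
If the block is uniform among the regular controllable ones, then every admissible chain has probability $\kappa$ divided by the number of all chains, where $\kappa=\kappa(b,m)\le K$. Given the chain, $\widetilde W$ is uniform in its $\Gamma$-orbit.
\end{lemma}
\begin{proof}
Let $\mathcal G\subset\OO^b$ be the kernel of $\iota_0^T(x-A)$. It has rank $2m$ and degree $2m-b$, and its fibre at $\infty$ is $\im\iota_1+\im\iota_2$. Define
\begin{align*}
\alpha&:\mathcal G\to\OO^m\oplus\OO(1)^m,&\alpha(v)&=(Uv,\ \iota_1^T(x-A)v),\\
\beta&:\mathcal G\to\OO(1)^m\oplus\OO^m,&\beta(v)&=(\iota_2^T(x-A)v,\ Dv).
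\end{align*}
We denote their components by $\alpha_u,\alpha_y,\beta_u,\beta_y$. By regularity, both maps are modifications of length $\ell$. Put
\[V_2=\alpha(\mathcal G),\qquad V_3=\alpha\beta^{-1}(\OO(1)^m\oplus\OO^m),\qquad V_4=\alpha\beta^{-1}(\OO(1)^{2m}).\]
We have $\alpha(v)\in L$ if and only if $\Delta v=\iota_2\beta_u(v)$. Hence $\beta\alpha^{-1}(L)$ is the graph of $\widetilde W$. Since $\widetilde W$ vanishes at $\infty$, the inclusion $V_3\subset V_4$ is a $J$-move.

Conditions (i) and (iii) are clear. Condition (ii) says that, on the fibre of $\mathcal G$ at $\infty$, the leading coefficient of $\alpha_y$ is onto and that of $\beta_u$ is injective on its kernel. This holds because these coefficients are $\iota_1^T$ and $\iota_2^T$.

To prove~\eqref{loss}, we work over $\Fq[x]$ and up to nonzero scalars. On $\alpha^{-1}(S_2)$, the maps $\alpha_u$ and $\beta_u$ have determinants $\den W\cdot\det\alpha/g'$ and $\den\widetilde W\cdot g''$. They are related by $\alpha_u=U\Delta^{-1}\iota_2\beta_u$. The product $\det\Delta\cdot\det(U\Delta^{-1}\iota_2)$ is the determinant formed by the first $b-m$ rows of $\Delta$ and by $U$. Row operations remove $W$ from it, so it equals $\det\alpha$. This gives~\eqref{loss}.

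Conversely, take an admissible chain. Choose an isomorphism $V_4\cong\OO(1)^{2m}$ that sends the fibre of $S_4$ at $\infty$ to the $u$-plane. There are $|\Gamma|$ choices. Each sends $V_3$ to $\OO(1)^m\oplus\OO^m$, so the two inclusions of $V_2$ give maps $\alpha$ and $\beta$. By (ii), the leading coefficients of $\alpha_y$ and $\beta_u$ are coordinates on the fibre of $V_2$ at $\infty$.

By (i), the bundle $V_2^\vee$ is globally generated and $h^0(V_2^\vee)=b$. Dualizing its evaluation map gives an exact sequence
\[0\to V_2\to H^0(V_2^\vee)^*\otimes\OO\to\OO(1)^{b-2m}\to0.\]
Choose a basis of $H^0(V_2^\vee)^*$ whose first $m$ and last $m$ vectors are the basis of the fibre at $\infty$ given by the coordinates above. The number of choices is at most $q^{b(b-2m)}$ and does not depend on the chain.

The surjection can now be written uniquely with leading coefficient $\iota_0^T$, which determines the middle rows of $A$. The maps $\alpha_u$, $\beta_y$, $x\iota_1^T-\alpha_y$ and $x\iota_2^T-\beta_u$ go from $V_2$ to $\OO^m$, so they extend uniquely to constant matrices. These are $U$, $D$ and the remaining rows of $A$. The resulting block is regular and controllable, and the two constructions are mutually inverse.

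Thus every admissible chain, with every choice of the isomorphism, arises from equally many blocks. There are $n_{2m}(\ell)^2q^{m^2}$ chains and at least $\frac12q^{b^2+2mb}$ regular controllable blocks. As $|\Gamma|\le q^{3m^2}$, the bound~\eqref{nr} gives $\kappa\le K$.
\end{proof}

Now let the block be uniform among all regular ones. Consider the smallest $A$-invariant subspace containing $\im\iota_1+\im\iota_2$, and let $g^0$ be the characteristic polynomial of $A$ on the quotient. Restricting the block to this subspace does not affect $\widetilde W$ or regularity, and it divides $\det\Delta$ by $g^0$. Given the subspace and $g^0$, the restriction is a uniform regular controllable block of size $b-\deg g^0$.

So every regular step has a \emph{loss} $\bg=(g^0,g',g'')$, and~\eqref{loss} holds with $g^0g'g''$ in place of $g'g''$. We write $\deg\bg=\deg(g^0g'g'')$ and $\mathbf 1=(1,1,1)$.

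Suppose that $W$ has a $\Gamma$-invariant law and that its state has density $f$. The $J$-successors of $\OO^{2m}$ correspond to the complements of the $u$-plane, on which $\Gamma$ acts transitively. Hence $(V_1,L)$ has density $Jf$. Let $\Pi'$ be the indicator of (i). By Lemma~\ref{step}, the density of the new state on the event that the loss is $\bg$ equals
\begin{equation}\label{operator}
\mathcal T_\bg f=w(\bg)\,\Pi JH^+_{\ell,g''}\Pi'H^-_{\ell,g'}Jf,\qquad w(\bg)=\PP(g^0)\,\kappa\,\pi_\ell(g')\pi_\ell(g'').
\end{equation}
Here $\ell$ and $\kappa$ belong to the size $b-\deg g^0$, and the final twist by $\OO(-1)$ is suppressed. The norm of $\mathcal T_\bg$ on $L^1$ and $L^2$ is at most $w(\bg)$. By~\eqref{pi},
\begin{equation}\label{wbound}\sum_{\deg\bg=\tau}w(\bg)\le K(\tau+1)q^{-m\tau}.\end{equation}

\begin{lemma}\label{contract}
If $g^0=1$ and $\deg\bg\le m/4$, then $\mathcal T_\bg f=w(\bg)\big(p_{b-2m}\langle f\rangle\Pi+O(\eps\|f\|)\big)$.
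\end{lemma}
\begin{proof}
By Corollary~\ref{gap}, we have $H^-_{\ell,g'}Jf=\varphi(Q)+O(\eps\|f\|)$, where $\langle\varphi\rangle=\langle f\rangle$ and $\|\varphi\|\le\|f\|$. Lemma~\ref{hankel} applies to $V_2(-1)$ with $\delta=b-2m$ and $n=\deg W+m-\deg g'$. Since $S$ and $Q$ are independent under $\mu$, the Cauchy--Schwarz inequality gives
\[\EE(\Pi'\varphi\mid S)=p_{b-2m}\langle f\rangle+O(\eps\|f\|).\]
Now apply Corollary~\ref{gap} to $H^+_{\ell,g''}$.
\end{proof}

\section{The regular ensemble}\label{secregular}

\subsection{The proof of Theorem~\ref{thm2}}

Let $\bg_j$ be the loss at step $j$. Let $g$ be the product of all the polynomials in $\bg_1,\dots,\bg_k$. By~\eqref{schur} and~\eqref{loss}, we have $\cp(M)=g\cdot\den W_k$. By~\eqref{wbound}, we have $\PP(\deg\bg_j=\tau)\le K(\tau+1)q^{-m\tau}$. This gives (c).

For a sequence $h$ of $j$ losses, let $f_h$ be the density of the state of $W_j$ on the event $(\bg_1,\dots,\bg_j)=h$. Thus $\sum_h\langle f_h\rangle=1$. Put $\Sigma_j=\sum_h\|f_h\|$. The state of $W_0$ has measure $\mu(\OO^m)^2\ge1/K$ by~\eqref{mass}, so $\Sigma_0\le K$.

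Use Lemma~\ref{contract} for $\bg=\mathbf1$ and~\eqref{wbound} for the other losses. This gives $\Sigma_{j+1}\le K+K\eps\Sigma_j$, and hence
\begin{equation}\label{bounded}\Sigma_j\le K\quad\text{for all }j.\end{equation}
The same two estimates at the last step give constants $c_h$ with $\sum_h\|f_h-c_h\Pi\|=O(\eps)$, the sum being over the sequences of length $k$. So the conditional law of $W_k$ given the losses is, on average, within $O(\eps)$ of the uniform law on transfer functions of degree $kb-\deg g$.

The minimal realization of $W_k$ is a subquotient of $(M,B_k,C_k)$. Therefore~\eqref{uniformW} and a maximal coupling given $g$ yield (a) and (b).\qed

\subsection{The proof of Theorem~\ref{thm3}}

Here constants may depend on $d$. Call the losses $(1,P,1)$ and $(1,1,P)$ \emph{special}, where $P$ is irreducible of degree $d$. Let $\rho=q^{-md}/(q^d-1)$.

We have $\PP(\bg_1=\mathbf1)=1-O(q^{-m})$, so Lemma~\ref{contract} gives $w(\mathbf1)p_{b-2m}p_0=1+O(\eps)$. Combining Lemma~\ref{contract} with~\eqref{pi} and~\eqref{bounded}, we get for every special $\bg$ that
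\[\EE\big|\PP(\bg_j=\bg\mid\bg_1,\dots,\bg_{j-1})-\rho\big|=O(\eps\rho).\]
By coupling step by step, we obtain an i.i.d.\ sequence that takes each special value with probability $\rho$, and such that the expected number of disagreements involving special values is $O(\eps t_m)$.

A loss that is not special can contribute to $\nu_P$ only if its degree exceeds $d$. By~\eqref{wbound}, such losses have expected total degree $O(t_mq^{-m})$. Thus, up to an error of $O(\eps t_m)$ in $L^1$, the $\nu_P$ are the cell counts of $k$ independent trials in which each cell has probability $2\rho$. All three statements follow.\qed

\subsection{The proof of parts (a) and (b) of Theorem~\ref{thm4}}\label{seceig}

(a) Let $Mv=\lambda v$ with $v\ne0$ and $v_j=0$. The images of $\iota_1$ and $\iota_2$ are independent, so the $j$th block row shows that $D_{j-1}v_{j-1}=U_{j+1}v_{j+1}=0$. Hence the parts of $v$ before and after $j$ both satisfy the eigenvalue equation.

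If the first part is nonzero, then $\lambda$ is an eigenvalue of $M$ on the largest invariant subspace of $\ker C_k$. The minimal realization is a subquotient of the quotient by this subspace, so $g(\lambda)=0$. Now use Theorem~\ref{thm2}(c). The second part is handled by reversing the order of the coordinates, which preserves the ensemble.

(b) Let $P$ be the minimal polynomial of $\lambda$. By the coupling in the previous proof, with probability tending to $1$ there is an $i\le j$ with $\bg_i=(1,1,P)$. In the notation of Lemma~\ref{step}, there is then a section $s$ of $\alpha^{-1}(S_2)$ over $\overline{\mathbb{F}}_q[x]$ with $s(\lambda)\ne0$ and $\beta(s)(\lambda)=0$.

The rational vector $v=(x-M_i)^{-1}B_i\beta_u(s)$ has last part $s$, and $C_iv=\beta_y(s)$. Multiply $v$ by the least nonnegative power of $x-\lambda$ that removes its pole at $\lambda$, and evaluate at $\lambda$. We obtain an eigenvector of $M_i$ in $\ker C_i$. Extended by zeros, it is an eigenvector of $M$.\qed

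\section{The uniform ensemble -- The proof of Theorem~\ref{thm1}}\label{secuniform}

For the necessity of the condition we use the argument of~\cite[Theorem 2.6]{JKLY}. Expose the columns one at a time, conditioning on the earlier ones being independent. For $j<k$, the first $jb$ columns lie in a space of dimension $jb+m$. So column $jb$, which is uniform in a subspace, depends on the earlier ones with probability at least $q^{-m-1}$. Treating the last $b$ columns in the same way gives
\[\PP(\det M\ne0)\le(1-q^{-m-1})^{k-1}\prod_{i=1}^b(1-q^{-i}).\]
This can tend to $p_0$ only if $kq^{-m}\to0$.

We now prove the following claim.
\begin{equation}\label{claim}\text{$W_k$ is within $O(kq^{-m}+\eps)$ of a uniform transfer function of degree $kb$.}\end{equation}
If $\deg W_k=kb$, then $(M,B_k,C_k)$ is minimal. So the claim implies the bound in Theorem~\ref{thm1} by~\eqref{uniformW}. It also implies Theorem~\ref{thm4}(c), by the argument for part (a) in Section~\ref{seceig}.

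If $b\ge3m$, or if $b=2m$ and $k\le q^{m/2}$, the claim follows from~\eqref{irregular} and the proof of Theorem~\ref{thm2}. It is trivial for $k>q^m$. From now on we assume that
\[b=2m,\qquad q^{m/2}\le k\le q^m.\]

\subsection{Half-steps}

For a transfer function $Y$ and a $2m\times2m$ matrix $G$ with $m\times m$ blocks $G_{ij}$, let
\[Y^+=(G_{21}+G_{22}Y)(x-G_{11}-G_{12}Y)^{-1},\qquad\beta=\begin{pmatrix}x-G_{11}&-G_{12}\\G_{21}&G_{22}\end{pmatrix}.\]
Then $\beta$ maps the graph of $Y$ bijectively to that of $Y^+$. Put $Y_0=0$ and $Y_{n+1}=(Y_n^T)^+$, with independent uniform matrices $G$. Solving the top $m$ rows of $\Delta_jv=\iota_2u$ first, and then the bottom $m$ rows, shows that we may take $W_j=Y_{2j}$.

A half-step is \emph{singular} if $\det\beta=0$. A block is regular exactly when neither of its two half-steps is singular. The law of $W_j$ is $\Gamma$-invariant. Indeed, the action of $\Gamma$ is realized by adding $\iota_2XD$ to $A$ for a constant matrix $X$, multiplying $D$ on the left by an invertible matrix, and changing the last $m$ basis vectors.

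A realization $(T,B,C)$ of $Y$ gives the following realization of $Y^+$:
\begin{equation}\label{half}T^+=\begin{pmatrix}T&B\\G_{12}C&G_{11}\end{pmatrix},\qquad B^+=\begin{pmatrix}0\\I\end{pmatrix},\qquad C^+=(G_{22}C\ \ G_{21}).\end{equation}
The half-step is \emph{lossless} if $\deg Y^+=\deg Y+m$.

\begin{lemma}\label{lossless}
If $\deg Y\le q^{2m}$, then with probability $1-O(q^{-m})$ the half-step is lossless and $\beta$ has corank at most $1$.
\end{lemma}
\begin{proof}
Let $(T,B,C)$ be minimal of size $N$. No proper $T^+$-invariant subspace contains $\im B^+$. So a loss requires an eigenvector of $T^+$ in $\ker C^+$. Equivalently, it requires some $\lambda\in\overline{\mathbb{F}}_q$ and a nonzero $s$ in the $m$-dimensional fibre $S_\lambda$ with $\beta(\lambda)s=0$.

By Lemma~\ref{kronecker} and its proof, we may discard the events that $\beta$ has corank at least $2$ or a kernel vector of degree at most $2$. Let $d$ be the degree of $\lambda$. If $d=1$, then $\beta(\lambda)$ is uniform and a union bound gives $O(q^{-m})$.

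Let $2\le d\le m$. If the $u$-part of $s$ vanishes, then $\beta$ has a constant kernel vector, which we excluded. So we may scale one of the $u$-coordinates of $s$ to $1$. The $\Fq$-span of the coordinates of $s$ must then contain $1$ and $\lambda$. If this span has dimension $\sigma$, there are at most $q^d$ choices for $\lambda$, at most $Kq^{(\sigma-2)(d-\sigma)}$ for the span, and at most $q^{m\sigma}$ for $s$. Each $s$ is killed with probability at most $q^{-2m\sigma}$. The total is at most
\[K\sum_{2\le\sigma\le d\le m}q^{d-2m-(\sigma-2)(m-d+\sigma)}=O(q^{-m}).\]

Let $d>m$. The minors of $\beta$ have degree at most $m$, so $\beta(\lambda)$ has the generic rank. Thus $\beta$ has a kernel vector $w=(u,y)\in\mathcal W_i$ as in Lemma~\ref{kronecker}, with $3\le i<2m$ and $w(\lambda)\in S_\lambda$. We bound the proportion of $w\in\mathcal W_i$ for which such a $\lambda$ exists. The coordinates of a uniform $w(\lambda)$ are independent, and each takes any given value with probability at most $q^{-3}$.

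The poles of $Y$ contribute at most $Nq^{-3m}$. The rational function $y_1-(Yu)_1$ vanishes identically with probability at most $q^{-i}$. Otherwise it has at most $N+i$ finite zeros, and at each zero that is not a pole of $Y$ the other $m-1$ equations hold with probability at most $q^{-3(m-1)}$. So the proportion is at most $q^{-i}+O(q^{-m})$. Each $w$ with independent coefficients lies in $\ker\beta$ with probability $q^{-m}/|\mathcal W_i|$. Summing over $i$ finishes the proof.
\end{proof}

\subsection{A crude bound on the density}

Let $\mathcal L_n$ be the event that the first $n$ half-steps are lossless.

\begin{lemma}\label{flat}
On $\mathcal L_n$, the density of the state of $Y_n$ is at most $K^{n+1}/(\mu(S)\mu(Q))$.
\end{lemma}
\begin{proof}
In this proof, means over tuples of matrices are taken with respect to the uniform measure. A \emph{weight} is a nonnegative function $\rho(T,B)$ of mean at most $1$ that is invariant under changes of bases and under $T\mapsto T+BX$.

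Build a realization of $Y_n$ from~\eqref{half} and transposition, and write it in a uniform random basis. Let $F_n$ be its density. We claim that
\begin{equation}\label{product}F_n(T,B,C)\le p_0^{-n}\rho(T,B)\rho'(T^T,C^T)\quad\text{for some weights }\rho,\rho'.\end{equation}
This is trivial for $n=0$ and is preserved by transposition.

Consider the operation~\eqref{half} on triples of size $N$. It turns a density $F$ into
\[F^+(\mathbf T,\mathbf B,\mathbf C)=c\sum_{E:\ E\oplus\im\mathbf B=\Fq^{N+m}}\ \ \sum_{C:\ \ker C\subset\mathbf T^{-1}E\cap\ker\mathbf C}q^{-2m\rank C}F(T,B,C).\]
Here $c$ is a constant, $E$ is a subspace of dimension $N$, and $C:E\to\Fq^m$. The maps $T$ and $B$ are the $E$-components of $\mathbf T|_E$ and $\mathbf{TB}$.

Insert $F=\rho\rho'$. Changing $E$ replaces $T$ by some $T+BX$. So $\rho(T,B)$ does not depend on $E$ and defines a weight $\rho_+(\mathbf T,\mathbf B)$, which we set to $0$ if $\rank\mathbf B<m$.

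The value $\rho'(T^T,C^T)$ depends only on $\ker C$ and on the restriction of $T$ to it, where $T$ agrees with $\mathbf T$. So the inner sum $\Phi_E=\sum_Cq^{-2m\rank C}\rho'(T^T,C^T)$ depends only on $E$, $\ker\mathbf C$ and $\mathbf T|_{\ker\mathbf C}$. Thus $F^+\le\rho_+\cdot c\sum_E\Phi_E$, where the sum is now over all subspaces of dimension $N$.

Taking $\rho=1$ gives a function $F^+$ of mean at most $1$. Each $E$ is a complement of $\im\mathbf B$ with probability at least $p_0$. Hence $p_0c\sum_E\Phi_E$ is a weight in $(\mathbf T^T,\mathbf C^T)$. This proves~\eqref{product}.

The surjections $\OO^{N+m}\to\OO(1)^N$ with kernel isomorphic to $S$ form one orbit of $\GL_N\times\GL_{N+m}$, with stabilizer $\Aut S$. This follows from the canonical resolution used in Lemma~\ref{step}. Hence a weight is constant on the set of $(T,B)$ for which $(x-T,-B)$ is such a surjection. The group acts transitively on the possible leading coefficients, so this set has probability at least
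\[\frac{|\GL_N(\Fq)|\,|\GL_{N+m}(\Fq)|}{q^{2N(N+m)}|\Aut S|}\ge\frac{\mu(S)}K.\]
So on minimal triples, $\rho\le K/\mu(S)$ and dually $\rho'\le K/\mu(Q)$. Finally, $\mathcal L_n$ is the event that our realization is minimal, and the state of a uniform minimal triple has density $\Pi/\langle\Pi\rangle\le K$.
\end{proof}

\subsection{Recovery from singular half-steps}

In a lossless half-step, $\beta:\OO^{2m}\to\OO(1)^m\oplus\OO^m$ maps $S$ isomorphically onto $S^+(1)$, as one sees by comparing degrees. The quotient of its target by $S^+(1)$ is $Q^+$. So we have an exact sequence
\begin{equation}\label{exact}0\to\ker\beta\to Q\to Q^+\to\cok\beta\to0.\end{equation}
Transposition exchanges $Q$ and $S^\vee$. On $\mathcal L_n$, the bundles $Q$ and $S^\vee$ therefore form two interlaced sequences. Let $E_n$ be either one. It is alternately twisted by $\OO(1)$ and changed as in~\eqref{exact}. It has degree $mn$ and nonnegative exponents. Put
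\[\delta_n=m\max E_n-mn.\]
If $e_1,\dots,e_m$ are the exponents, then $\dim\Ext^1(E_n,E_n)=\sum_{i,j}(e_i-e_j-1)_+\le m\delta_n$. So by~\eqref{mass},
\begin{equation}\label{mulower}\mu(E_n)\ge q^{-m\delta_n}/K.\end{equation}
Twists do not change $\delta_n$, and a nonsingular half-step increases it by at most $m^2$.

\begin{lemma}\label{jump}
Let $n<2k$. Outside an event of probability at most $q^{-2m}$, the following holds. If $\mathcal L_{n+1}$ occurs, $\delta_n\le mn$, and the next $\beta$ has corank $1$, then $\delta_{n+1}\le\delta_n+K(n+m^2)$.
\end{lemma}
\begin{proof}
We may assume that $E_n$ is the bundle $Q$ in~\eqref{exact}. Let $N=mn$ and $f=\max Q\le2n$. We have $\ker\beta\cong\OO(-i)$ with $0\le i\le m$, and $\cok\beta$ is globally generated of rank $1$ and degree $m-i$. Hence $\max Q^+\le\max(Q/\ker\beta)+m$.

Let $z\ge1$ and suppose that $\max(Q/\ker\beta)\ge f+z+m$. Then the map $\OO(-i)\to Q$ factors through some $\OO(a)\oplus\OO(a')\subset Q$ with $a+a'\ge f+z$. As $a,a'\le f$, we have $a,a'\ge z$. Every exponent $e$ of $Q$ satisfies
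\[(e-a)_++(e-a')_+\le e-\min(e,z)\le e-ez/f.\]
Summing over the exponents gives $h^0(Q(-a))+h^0(Q(-a'))\le N-zm/2+2m$. So for given $Q,a,a',i$ there are at most $q^{N-zm/2+4n+O(m)}$ such maps $\OO(-i)\to Q$.

Our map lifts to $V$. Under $\mu$, given $S$ and $Q$, a fixed nonzero map lifts with probability $q^{-h^1(S(i))}\le q^{-N+O(m^2)}$. There are $q^{O(m^2)}$ choices of $(S,Q,a,a',i)$. By Lemma~\ref{flat}, applied after transposition, the probability of our event is at most $q^{O(n+m^2)-zm/2}$. Take $z$ to be a large constant times $(n+m^2)/m$.
\end{proof}

Divide the half-steps into consecutive \emph{windows} of length $2m$.

\begin{lemma}\label{drift}
For each window, outside an event of probability at most $q^{-2m}$, the following holds. If the window starts at time $n$, contains no singular half-step, and $\mathcal L_{n+2m}$ occurs, then $\delta_{n+2m}\le\max(\delta_n-m^2/2,\,m^2)$.
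\end{lemma}
\begin{proof}
Condition on the past. The window consists of $m$ regular steps with loss $\mathbf1$. By Lemma~\ref{step}, at the cost of a factor $K^m$ in probability, we may assume that $E_n$ undergoes $m$ uniform upper modifications of length $m$. We ignore the twists.

Let $f=\max E_n$ and $\delta=\delta_n$. If the maximal exponent grows by $z$, then some line subbundle of degree $f+z-a$ gains degree $a$, where $z\le a\le m^2$. By~\eqref{lifts}, a given line does so with probability at most $(Km)^mq^{-(m-1)a}$. The number of candidates is at most $q^{h^0(E_n(a-z-f))}$, and
\[h^0(E_n(a-z-f))\le m(a-z+1)-\min(\delta,a-z).\]
So the probability of growth by $z$ is at most $(Km)^mq^{-(m-1)z+(m^2-\delta)_+}$. Outside an event of probability $q^{-2m}$, we therefore have $mz\le(m^2-\delta)_++O(m\log m)$. Then
\[\delta_{n+2m}=\delta+mz-m^2\le(\delta-m^2)_++O(m\log m).\qedhere\]
\end{proof}

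\subsection{The proof of the claim \texorpdfstring{\eqref{claim}}{}}

Let $\eta>0$ be a small constant depending only on $q$. Let $X_s$ be the number of singular half-steps among the last $s$. The half-steps are singular independently, each with probability at most $2mq^{-m}$. By the maximal inequality for averages of i.i.d.\ variables, with probability $1-O(kq^{-m})$ we have
\begin{equation}\label{few}X_s\le\eta ms/k\quad\text{for all }s\le2k.\end{equation}
At the cost of another $O(kq^{-m})$, we may assume that none of the first $m^4$ half-steps is singular. We may also assume that the conclusions of Lemmas~\ref{lossless}, \ref{jump} and~\ref{drift} hold at all times, for both sequences $E_n$.

There are at most $2\eta m$ singular half-steps. By induction,
\[\delta_n\le3m^3+2\eta m\big(2m^3+K(n+m^2)\big),\]
which is at most $mn$ for $n\ge m^4$ if $\eta$ is small. So Lemma~\ref{jump} applies to every singular half-step. It follows that a window containing $j\ge1$ singular half-steps increases $\delta_n$ by at most $K_1kj-m^2/2$, where $K_1$ does not depend on $\eta$.

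Let $k_1=\lfloor k/(8\eta m)\rfloor$ and $n_0=2(k-k_1)$. By~\eqref{few}, the last $k_1$ blocks are regular. We show that $\delta_{n_0}\le3m^3$. Let $n_2$ be the last window boundary not exceeding $n_0$, and let $n_1\le n_2$ be the last boundary with $\delta_{n_1}\le m^2$.

Suppose that $n_1<n_2$. Then the window after $n_1$ contains a singular half-step. By~\eqref{few}, the number $s=2k-n_1$ is at least $k/(\eta m)$, so $n_2-n_1\ge s/2$. Lemma~\ref{drift} gives
\[0\le\delta_{n_2}\le m^2+K_1kX_s-\frac m4(n_2-n_1)\le m^2+\Big(K_1\eta-\frac18\Big)ms.\]
This is impossible for small $\eta$. Hence $n_1=n_2$ and $\delta_{n_0}\le3m^3$.

Let $f$ be the density of the state of $W_{k-k_1}$ on the event that $\mathcal L_{n_0}$ occurs and $\delta_{n_0}\le3m^3$ for both sequences. This event depends only on the state, so the restricted law is $\Gamma$-invariant. By Lemma~\ref{flat} and~\eqref{mulower}, we have $\|f\|\le q^{K_2k}$, where $K_2$ does not depend on $\eta$. By Lemma~\ref{contract},
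\[\|\mathcal T_{\mathbf1}^{k_1-1}f\|\le K+(K\eps)^{k_1-1}q^{K_2k}\le K+1\]
if $\eta$ is small enough. One more application shows that $\mathcal T_{\mathbf1}^{k_1}f$ is within $O(\eps)$ of a multiple of $\Pi$.

Multiply $\mathcal T_{\mathbf1}^{k_1}f$ by the probability that the last $k_1$ blocks are regular. The result is the density of the state of $W_k$ on an event of probability $1-O(kq^{-m})$. On this event $\deg W_k=kb$, and the restricted law of $W_k$ is $\Gamma$-invariant. This proves~\eqref{claim}, and with it Theorem~\ref{thm1} and Theorem~\ref{thm4}(c).\qed

\end{document}
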